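# Approximate Menger theorems for Directed Disjoint Paths on tournaments

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed Disjoint Paths asks for vertex-disjoint paths joining $k$ given pairs of vertices of a digraph. In its congested version, each vertex may lie on $c$ of the paths. Gomes, Lopes, and Sau [ICALP 2025] proved that the problem is NP-complete on tournaments, and that it is FPT parameterized by $k$ when $c>k/2$. We show that on tournaments, and on all semicomplete digraphs, the problem is governed by vertex cuts up to absolute constants, for any number of pairs. First, if every vertex set $S$ separates at most $c|S|$ pairs, then all pairs can be joined with congestion $O(c)$. Second, the maximum number of pairs that can be joined by disjoint paths, with no congestion, is within a constant factor of the minimum size of a set separating all pairs. Both proofs are polynomial-time algorithms. They give constant-factor approximations for three problems that admit none on general digraphs under standard assumptions. We also prove that the exact problem is NP-complete on tournaments when $c=\varepsilon k$, for every rational $\varepsilon\in(0,1/3)$. For these values, this answers the main open question of Gomes, Lopes, and Sau.

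## 1 Introduction

Few problems separate directed from undirected graphs as sharply as Disjoint Paths. Its input is a graph with $k$ *requests* $(s_1,t_1),\dots,(s_k,t_k)$, and it asks for pairwise vertex-disjoint paths from each $s_i$ to $t_i$. The undirected problem is fixed-parameter tractable (FPT) in $k$ [19]. The directed one, which we call $k$-DDP, is NP-complete for $k=2$ [10]. Three ways around this hardness are to allow congestion, to settle for an approximation, and to restrict the digraph. This article combines them.

In $(k,c)$-DDP, every vertex may lie on up to $c$ of the paths. On general digraphs this helps little: Bentert et al. [2] proved NP-completeness for all fixed $c$ and $k\ge 3c-1$. One can find paths of congestion two, or conclude that no disjoint paths exist, but the known algorithm is polynomial only for fixed $k$ [11]. When $k$ is part of the input, randomized rounding approximates the minimum congestion within $O(\log n/\log\log n)$ [18], and this is tight under a standard assumption [6]. The maximum number of requests that can be joined by disjoint paths is hard to approximate within a polynomial factor [14].

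Tournaments and semicomplete digraphs behave better. Bang-Jensen and Thomassen [1] solved the case $k=2$ on these classes. Chudnovsky, Scott, and Seymour gave a polynomial-time algorithm for every fixed $k$ [4], and extended it to unions of boundedly many semicomplete digraphs [5]. Fomin and Pilipczuk [9] showed that the edge-disjoint version is FPT. Gomes, Lopes, and Sau [13] proved that $(k,c)$-DDP is FPT on semicomplete digraphs when $c>k/2$. They also proved it NP-complete on tournaments for $c=1$ and for $c=k^{\varepsilon}$ with $\varepsilon<1$. Their main open question is whether hardness persists when $c$ is linear in $k$, that is, for $c=\varepsilon k$ or for $c=k/2+1$.

All these algorithms need $k$ to be small. For large $k$, the closest results we know assume high connectivity. For instance, Pokrovskiy [17] proved that every $452k$-strong tournament is $k$-linked. For an arbitrary instance, the natural obstruction is a small vertex set that separates many requests. In some classes of undirected graphs, the absence of the analogous edge cuts guarantees a routing with constant congestion [3, 16]. In general digraphs, flows and cuts can be a polynomial factor apart, even for fractional flows [7].

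**Our contributions.** We prove that on semicomplete digraphs, cuts are the only obstruction up to absolute constants. A vertex set *separates* a request if it meets every path for that request. In a routing of congestion $c$, no set $S$ can separate more than $c|S|$ requests. Our first theorem is an approximate converse.

> **Theorem 1.** There is a polynomial-time algorithm that, given a semicomplete digraph, any number of requests, and an integer $c\ge1$, returns either
> 1. a routing of all the requests with congestion at most $845c$, or
> 2. a vertex set $S$ that separates more than $c|S|$ requests.

With $c=1$, we can therefore find a routing of constant congestion or certify that no disjoint paths exist, in time polynomial in both $n$ and $k$.

Our second theorem allows no congestion. A *multicut* is a vertex set that separates every request. It is at least as large as any set of requests that can be joined by disjoint paths.

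> **Theorem 2.** There is a polynomial-time algorithm that, given a semicomplete digraph and any number of requests, returns pairwise vertex-disjoint paths for some number $\ell$ of the requests, together with a multicut of size at most $10^7\ell$.

We have not tried to optimize the constants. To our knowledge, no constant bound was known in either theorem. For the next corollary, apply Theorem 1 with $c=1,2,\dots,k$ until it returns a routing, and apply Theorem 2 once.

> **Corollary 3.** On semicomplete digraphs, each of the following can be approximated within a constant factor in polynomial time: the minimum congestion, the maximum number of requests that can be joined by disjoint paths, and the minimum size of a multicut.

Some loss is unavoidable for the congestion, since by [13] it is NP-hard to distinguish congestion one from congestion at least two. We show that the exact problem stays hard when the congestion is a constant fraction of $k$.

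> **Theorem 4.** For every rational $\varepsilon\in(0,1/3)$, $(k,c)$-DDP is NP-complete on tournaments, even restricted to instances with $c=\varepsilon k$.

This answers the question of [13] for $\varepsilon<1/3$. We do not settle the range $c\ge k/3$, and in particular not the case $c=k/2+1$.

**Organization.** Section 2 outlines the proofs and Section 3 fixes notation. We prove Theorem 4 in Section 4, and Theorems 1 and 2 in Section 5. Section 6 lists open problems.

## 2 Overview of our techniques

The reductions of [13] fill one long path almost to capacity with identical requests. For Theorem 4 we fill three parallel tracks, so that every layer of the tournament is used to exactly its capacity. No path can then afford a detour, and the choice of a track acts as a color. What remains is an integral multicommodity flow problem in an acyclic network, which we prove hard in the manner of Even, Itai, and Shamir [8] and Vygen [20].

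Both algorithms place the vertices on a line, using a local median order as in Havet and Thomassé [15]. We show that moving backward along this line is almost free: any family of backward requests that uses each terminal a bounded number of times can be routed with bounded congestion. Short paths obtained from a vertex ordering also underlie the linkage theorem of Pokrovskiy [17]. We then replace the forward arcs by a subset of maximum degree two that preserves the relevant cuts up to a factor of two. A forward request becomes an interval, which must be covered by the intervals of these arcs.

For Theorem 1, the difficulty is that the intervals come at many scales. Long requests may exhaust the short arcs, and short requests may waste the long ones. We serve the requests from shortest to longest, each using only arcs contained in it. We then show that two more arcs per request cover what is left. The required Hall condition comes from a reverse-delete argument, of the kind used in primal-dual algorithms [12].

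For Theorem 2, we accept a request only if every position it crosses has many more arcs than accepted requests. Its path advances by the longest suitable arcs, so that it uses only a few vertices near any position. This keeps the middle parts of the paths disjoint. The end parts have bounded size, and we remove their conflicts by keeping a constant fraction of the paths. The same reverse-delete argument gives the multicut.

## 3 Definitions and preliminaries

### 3.1 Digraphs, requests, and routings

We write $[n]=\{1,\dots,n\}$. A digraph is *semicomplete* if every two distinct vertices are joined by at least one arc. It is a *tournament* if they are always joined by exactly one.

A *request* is an ordered pair $(s,t)$ of vertices, called its *terminals*. As in [13], requests may share terminals and may be repeated. A *routing* assigns to each request $(s,t)$ a path from $s$ to $t$. Its *congestion* is the maximum number of paths that contain the same vertex, ends included. Every walk contains a path with the same ends, so it suffices to construct walks. A set containing a terminal of a request separates that request. In particular, multicuts may contain terminals.

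### 3.2 Orders, gaps, and spans

Fix a linear order of the vertices and identify them with $[n]$. An arc or request $(u,v)$ is *forward* if $u<v$, and *backward* otherwise. For $\theta\in[n-1]$, the *gap* $\theta$ is the position between the vertices $\theta$ and $\theta+1$.

The *span* of a forward pair $(u,v)$ is the interval of gaps $\{u,\dots,v-1\}$. A backward pair has empty span. We identify a pair with its span in expressions such as $\theta\in e$, $e\subseteq R$, and $|R|$. For a family $\mathcal I$ of forward pairs and a set $\Theta$ of gaps, $\mathcal I(\Theta)$ is the subfamily of pairs whose span meets $\Theta$.

Table 1 summarizes our results.

| Problem, with $k$ part of the input | General digraphs | Semicomplete digraphs |
|---|---|---|
| Minimum congestion | ratio $\Theta(\log n/\log\log n)$ [6, 18] | constant ratio (Theorem 1) |
| Maximum disjoint paths | polynomial hardness [14] | constant ratio (Theorem 2) |
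| Minimum multicut | no constant ratio [7] | constant ratio (Theorem 2) |
| Exact, $c=\varepsilon k$ with $\varepsilon<1/3$ | NP-complete [13] | NP-complete on tournaments (Theorem 4) |

*Table 1. Lower bounds on approximation hold under standard complexity assumptions.*

## 4 Hardness results

### 4.1 A wiring problem

An instance of Wiring has *nodes* $1,\dots,N$, each with a list $L_i\subseteq[3]$ of colors, and a set of *wires*. A wire $e$ has a start $p(e)$ and an end $q(e)$, with $0\le p(e)<q(e)\le N+1$. At every node, equally many wires start and end. The wires that start at $0$ are called *constants* and have prescribed colors.

A *solution* colors the other wires so that, for every node $i$:

- every wire starting at $i$ has its color in $L_i$, and
- the wires ending at $i$ and the wires starting at $i$ carry the same multiset of colors.

> **Lemma 5.** Wiring is NP-hard.

*Proof.* We reduce from 3-SAT with three literals per clause. Nodes are numbered in the order of their creation. A *junction* is a node with list $[3]$. To *restrict* a wire to a set $L$, we end it at a new node with list $L$, where a single new wire starts and takes its place. All wires that are never used as inputs end at $N+1$.

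For each variable, create a junction whose inputs are constants of colors $1$ and $3$. Its two outputs are the *current wires* of the two literals. We read color $3$ as true and color $1$ as false.

For each clause, create a junction whose inputs are constants of colors $2,3,3$, with one output for each literal of the clause. Exactly one output has color $2$, and it selects a literal.

For each occurrence of a literal in a clause, let $x$ be the current wire of the literal and let $z$ be the corresponding output of the clause. Create two junctions.

- The first has inputs $x$ and $z$. One output is restricted to $\{3\}$. Call the other $y$.
- The second has as inputs $y$ and a constant of color $3$. One output is restricted to $\{2,3\}$. The other is restricted to $\{1,3\}$ and becomes the current wire of the literal.

The wire $x$ has color $1$ or $3$, and $z$ has color $2$ or $3$. The first junction can be colored unless these colors are $1$ and $2$, and then $y$ has color $1$ exactly when $x$ does. The second junction can always be colored, and it forces the new current wire to have the color of $x$. Hence a solution exists if and only if some assignment allows every clause to select a true literal. ∎

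### 4.2 Tournaments with linear congestion

**Construction.** Take an instance of Wiring with $m$ wires, and an integer $c\ge m$. For $0\le i\le N$, create a *layer* $\Lambda_i=\{x_{i,1},x_{i,2},x_{i,3}\}$. Add vertices $s_1,\dots,s_N$ and $t_1,\dots,t_{N+1}$, and order the vertices as
$$\Lambda_0,\ t_1,\ s_1,\ \Lambda_1,\ t_2,\ s_2,\ \dots,\ t_N,\ s_N,\ \Lambda_N,\ t_{N+1}.$$
The tournament $T$ has the following forward arcs, and all other pairs are oriented backward:

- $(x_{i-1,a},x_{i,a})$ for $i\in[N]$ and $a\in[3]$;
- $(x_{i-1,a},t_i)$ for $i\in[N+1]$ and $a\in[3]$;
- $(s_i,x_{i,a})$ for $i\in[N]$ and $a\in L_i$.

Each wire $e$ gives a request with sink $t_{q(e)}$. Its source is $x_{0,a}$ if $e$ is a constant of color $a$, and $s_{p(e)}$ otherwise. For each color $a$, we add copies of the *filler* request $(x_{0,a},x_{N,a})$ until $x_{0,a}$ is the source of exactly $c$ requests. There are at most $3c+m$ requests in total.

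> **Lemma 6.** If the Wiring instance has a solution, then $T$ has a routing of congestion at most $c$.

*Proof.* Route each wire of color $a$, and each filler for $a$, through the vertices $x_{i,a}$ between its terminals. The vertex $x_{0,a}$ lies on $c$ paths. Since colors are conserved at the nodes, so does every $x_{i,a}$. Every other vertex lies on at most $m\le c$ paths. ∎

> **Lemma 7.** If $T$ has a routing of congestion at most $c$, then the Wiring instance has a solution.

*Proof.* No forward arc jumps over a layer. So the path of a wire $e$ meets $\Lambda_i$ whenever $p(e)\le i<q(e)$, and the path of a filler meets every layer. Equally many wires start and end at each node, so each layer must be met by exactly $3c$ requests in this way. As a layer has three vertices, each of these paths has exactly one vertex in it, and no other path meets it. Moreover, every $x_{i,a}$ lies on exactly $c$ paths.

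Let $P$ be a path that meets $\Lambda_i$, with $i\ge1$. Its vertex $x_{i,a}$ in this layer is its first vertex that comes after $s_i$ in the order. The predecessor of $x_{i,a}$ on $P$ is therefore $x_{i-1,a}$ or $s_i$. No forward arc enters $s_i$, so the second case requires $P$ to start at $s_i$. Conversely, if $P$ starts at $s_i$, then it avoids $\Lambda_{i-1}$, so the second case occurs and $a\in L_i$.

Thus each path uses the same index $a$ in all the layers it meets. Color each wire with this index. The prescribed colors and the lists are respected. The vertices $x_{i-1,a}$ and $x_{i,a}$ both lie on $c$ paths, so equally many wires of color $a$ start and end at node $i$. ∎

*Proof of Theorem 4.* Membership in NP is clear. Since $\varepsilon<1/3$, we can choose $c\ge m$, linear in $m$, such that $k=c/\varepsilon$ is an integer and $k\ge3c+m$. We pad the instance to exactly $k$ requests. Each padding request is a backward arc between two new vertices. The new vertices are placed at the end of the order and are incident only with backward arcs. They cannot be reached from the old vertices, so the answer does not change. Lemmas 5, 6, and 7 complete the proof. ∎

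## 5 Algorithmic results

Throughout this section, $D$ is a semicomplete digraph on $n$ vertices. Sections 5.1 and 5.2 develop the tools common to both algorithms.

### 5.1 Routing backward

> **Lemma 8.** In polynomial time, we can order the vertices of $D$ so that the following holds. Let $u<v$, let $I$ be the set of vertices strictly between them, and let $Z\subseteq I$ satisfy $6|Z|\le v-u+1$. Then there is a path from $v$ to $u$ with at most two inner vertices, all of them in $I\setminus Z$.

*Proof.* By deleting arcs, we may assume that $D$ is a tournament. Start with any order. As long as moving one vertex to another position decreases the number of forward arcs, do so. This stops after at most $n^2$ moves. In the final order, every vertex has arcs to at least half of each interval ending just before it. It also has arcs from at least half of each interval starting just after it.

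Suppose that the required path does not exist, and let $d=|I|$. In particular, $(v,u)$ is not an arc. Considering the intervals $\{u\}\cup I$ and $I\cup\{v\}$, we see that $v$ has at least $(d+1)/2$ out-neighbors in $I$, and $u$ has at least $(d+1)/2$ in-neighbors in $I$.

Let $A$ be the set of out-neighbors of $v$ in $I\setminus Z$, and $B$ the set of in-neighbors of $u$ in $I\setminus Z$. These sets are disjoint, and no arc goes from $A\cup\{v\}$ to $B\cup\{u\}$. Each has size at least $(d+1)/2-|Z|$. Hence $C=I\setminus(A\cup B)$ satisfies $|C|\le2|Z|-1$.

Split $(\{u\}\cup I)\setminus A$ into maximal runs of consecutive vertices. Each run is followed by a vertex of $A\cup\{v\}$. That vertex has arcs to at least half of the run, and all their heads lie in $C$. Summing over the runs gives $|C|\ge|B|+1$. Therefore
$$2|Z|-1\ \ge\ \frac{d+1}{2}-|Z|+1 .$$
So $6|Z|\ge d+5>v-u+1$, a contradiction. ∎

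We fix this order from now on.

> **Lemma 9.** Consider backward requests such that every vertex is a terminal of at most $m$ of them, where $m\ge1$. In polynomial time, we can route them by paths with at most two inner vertices each, so that every vertex is an inner vertex of at most $12m$ paths.

*Proof.* A request with equal terminals needs no inner vertex. Process the other requests $(v,u)$ by nondecreasing $v-u$. Let $Z$ be the set of vertices strictly between $u$ and $v$ that are already inner vertices of $12m$ paths.

An earlier path with an inner vertex between $u$ and $v$ has a terminal in $\{u,\dots,v\}$, since otherwise its terminals would be further apart than $u$ and $v$. There are at most $m(v-u+1)$ such paths, so $12m|Z|\le2m(v-u+1)$. Lemma 8 gives a path whose inner vertices avoid $Z$. ∎

### 5.2 Forward arcs and cuts

Scan the forward arcs of $D$ by nonincreasing span size. Keep an arc unless an arc already kept has the same tail or the same head. Let $M$ be the set of kept arcs. Every vertex is the tail of at most one arc of $M$ and the head of at most one.

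> **Lemma 10.** For every set $\Theta$ of gaps, the ends of the arcs in $M(\Theta)$ separate every forward request whose span meets $\Theta$.

*Proof.* If the span of the request contains $\theta\in\Theta$, then every path for it uses a forward arc $e$ with $\theta\in e$. Either $e\in M$, or $e$ has the same tail or the same head as an arc of $M$ whose span is at least as large. In the second case, that span contains the span of $e$. In both cases, an end of $e$ is an end of an arc in $M(\Theta)$. ∎

The next lemma chooses the set $\Theta$ in both algorithms.

> **Lemma 11.** Let $R_1,\dots,R_k$ be intervals of gaps with $|R_1|\le\dots\le|R_k|$. Let $F\subseteq[k]$, and choose $\theta_i\in R_i$ for each $i\in F$. In polynomial time, we can find $F'\subseteq F$ such that:
> 1. every $R_i$ with $i\in F$ contains some $\theta_l$ with $l\in F'$;
> 2. for every $j\in[k]$, at most two indices $i\in F'$ satisfy $i>j$ and $\theta_i\in R_j$.

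*Proof.* Start with $F'=F$ and scan the indices from largest to smallest. Delete an index whenever property 1 still holds without it.

Suppose that $i$ is kept. Then some $R_{i^*}$ with $i^*\in F$ contains $\theta_i$, and contains no $\theta_l$ for any other index $l$ present at that moment. All indices of $F$ smaller than $i$ were present, and $\theta_{i^*}\in R_{i^*}$. Hence $i^*\ge i$. It also follows that the kept indices have distinct gaps.

If property 2 fails, then $R_j$ contains gaps $\theta_a<\theta_i<\theta_b$ with $a,i,b\in F'$ and $i>j$. The interval $R_{i^*}$ lies strictly between $\theta_a$ and $\theta_b$, so it is shorter than $R_j$. This contradicts $i^*\ge i>j$. ∎

### 5.3 Routing all requests with constant congestion

Let $\mathcal R$ be the family of forward requests, listed as $R_1,R_2,\dots$ by nondecreasing span size.

> **Lemma 12.** Let $\beta\ge1$ be an integer such that
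> $$|\mathcal R(\Theta)|\le\beta\,|M(\Theta)|\quad\text{for every set }\Theta\text{ of gaps.}\tag{1}$$
> In polynomial time, we can assign to each $R_i$ a set of arcs of $M$ whose spans cover $R_i$, so that each arc is assigned to at most $16\beta$ requests.

*Proof.* We proceed in two phases, and each phase assigns an arc at most $8\beta$ times.

**First phase.** Process $R_1,R_2,\dots$ in order. An arc of $M$ is *available* to $R_i$ if it is contained in $R_i$ and has been assigned to fewer than $8\beta$ earlier requests. Assign to $R_i$ an inclusion-minimal set of available arcs that covers every gap lying in an available arc. By minimality, each gap lies in at most two of these arcs. Let $U_i$ be the set of gaps of $R_i$ left uncovered.

Say that an arc *overhangs* $R_i$ if it meets $R_i$ without being contained in it. Such an arc meets $R_i$ in a prefix or in a suffix.

> **Claim 13.** Let $F$ be a set of indices, and choose $\theta_i\in U_i$ for each $i\in F$. Let $N$ be the set of arcs of $M$ that, for some $i\in F$, contain $\theta_i$ and overhang $R_i$. Then $|F|\le2\beta|N|$.

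*Proof of the claim.* Take $F'$ from Lemma 11. Put $\Theta=\{\theta_i: i\in F'\}$ and $B=M(\Theta)\setminus N$.

Each $e\in B$ contains some $\theta_i$ with $i\in F'$, and is contained in $R_i$. Since $\theta_i\in U_i$, the arc $e$ was assigned to $8\beta$ requests $R_j$ with $j<i$. Each of them contains $e$, and hence $\theta_i$.

Count these pairs $(e,j)$. A fixed $j$ arises for at most two indices $i$, by Lemma 11. For each such $i$, at most two arcs assigned to $R_j$ contain $\theta_i$. Using (1),
$$8\beta|B|\ \le\ 4|\mathcal R(\Theta)|\ \le\ 4\beta(|B|+|N|).$$
Thus $|B|\le|N|$, and $|F|\le|\mathcal R(\Theta)|\le\beta(|B|+|N|)\le2\beta|N|$. ◁

**Second phase.** We first cover the sets $U_i$ fractionally. Take a variable $x_{i,e}\ge0$ for each $e\in M$ that overhangs $R_i$, and consider the system
$$\sum_{e\ni\theta}x_{i,e}\ge1\quad\text{for all } i \text{ and all }\theta\in U_i,\tag{2}$$
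$$\sum_i x_{i,e}\le4\beta\quad\text{for all }e\in M.\tag{3}$$
By Farkas' lemma, it is feasible provided that, for all prices $p_e\ge0$, some nonnegative solution of (2) has cost $\sum_{i,e}p_ex_{i,e}\le4\beta\sum_ep_e$.

Fix the prices. By Claim 13 with $|F|=1$, every gap of $U_i$ lies in an arc that overhangs $R_i$. For each $i$ with $U_i\ne\emptyset$, choose $\theta_i\in U_i$ to maximize the price of the cheapest such arc, and call this price $\pi_i$. The overhanging arcs of price at most $\pi_i$ cover $U_i$. They meet $R_i$ in prefixes and suffixes, so at most two of them suffice. Hence (2) has a solution of cost at most $2\sum_i\pi_i$.

By Claim 13 and Hall's theorem, we can choose for each such $i$ an arc $e_i\ni\theta_i$ that overhangs $R_i$, with no arc chosen more than $2\beta$ times. Then
$$2\sum_i\pi_i\ \le\ 2\sum_i p_{e_i}\ \le\ 4\beta\sum_e p_e ,$$
as required. So the system is feasible, and we compute a solution $x$ by linear programming.

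It remains to round $x$. Call an arc that overhangs $R_i$ a *left arc* of $R_i$ if it contains the first gap of $R_i$, and a *right arc* otherwise. Let $U_i'$ be the set of gaps of $U_i$ at which the left arcs have total weight $x_{i,e}$ at least $1/2$. We create up to two tasks for $R_i$.

- If $U_i'\neq\emptyset$, choose a left arc containing the last gap of $U_i'$. Any such arc covers $U_i'$.
- If $U_i\setminus U_i'\ne\emptyset$, choose a right arc containing the first gap of $U_i\setminus U_i'$. Any such arc covers $U_i\setminus U_i'$.

The options for each task have total weight at least $1/2$, and the two tasks of a request have no option in common. Thus $2x$ assigns every task fractionally, with load at most $8\beta$ on each arc. By the integrality of bipartite matching, there is an integral assignment with the same bound, and it can be found in polynomial time. ∎

*Proof of Theorem 1.* If some vertex $v$ is a terminal of more than $c$ requests, we return $S=\{v\}$.

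Next we test (1) with $\beta=2c$. For $\Theta=\{\theta_1<\dots<\theta_r\}$, count each interval at the first $\theta_j$ that it contains. This writes $|\mathcal R(\Theta)|-\beta|M(\Theta)|$ as a sum of terms, each depending only on two consecutive elements of $\Theta$ (the first term only on $\theta_1$). Its maximum can therefore be found by dynamic programming.

If (1) fails for $\Theta$, we return the set $S$ of ends of the arcs in $M(\Theta)$. By Lemma 10, it separates more than $2c|M(\Theta)|\ge c|S|$ requests.

Otherwise, apply Lemma 12. We turn each request $(s,t)$ into a sequence of arcs of $M$ and backward requests, which we call *links*. Start at $y=s$. While $y<t$, take an assigned arc $(u,v)$ whose span contains the gap $y$, create the link $(y,u)$, follow the arc, and set $y=v$. Once $y\ge t$, create the link $(y,t)$. The value of $y$ increases, so no arc is used twice for one request. A backward request becomes a single link.

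A vertex is a terminal of at most $c$ requests. It is an end of at most two arcs of $M$, each used at most $32c$ times. So it is a terminal of at most $65c$ links. Route the links by Lemma 9. Each request now has a walk, and each vertex of that walk lies on one of its links. The congestion is at most $65c+12\cdot65c=845c$. ∎

### 5.4 Routing many requests without congestion

We process the requests by nondecreasing span size, backward requests first, and *accept* or *reject* each one. An accepted request again receives a sequence of arcs of $M$ and links. Its *inner* links are routed at once, disjointly from those of other requests. Its *outer* links, at most seven in number, are routed at the end.

We maintain two vertex sets, initially empty. The set $X$ holds the terminals of the outer links, and $Z$ holds the vertices of the paths for the inner links. An arc of $M$ is *alive* if it has no end in $X$, and *free* if it has no end in $X\cup Z$. For a gap $\theta$, define:

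- $w(\theta)$, the number of alive arcs containing $\theta$;
- $a(\theta)$, the number of accepted requests containing $\theta$;
- the *window* $W(\theta)$, the set of integers $v$ with $\theta\le v\le\theta+w(\theta)/10$.

No two arcs of $M$ have the same tail or the same head, so
$$|w(\theta)-w(\theta')|\le|\theta-\theta'|.\tag{4}$$
The algorithm preserves the following property, which holds initially.

> **Property 14.** For every gap $\theta$:
> 1. at most $24a(\theta)$ alive arcs containing $\theta$ are not free;
> 2. $|Z\cap W(\theta)|\le12a(\theta)$.

A gap is *exhausted* if $w(\theta)\le1152\,a(\theta)$. We reject a request if it has a terminal in $X$ or if its span contains an exhausted gap. Otherwise we accept it.

Let $(s,t)$ be an accepted request. We handle it in three steps. The sets $X$ and $Z$, and everything defined from them, stay fixed until the third step, as does $a$.

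**Choosing the arcs.** Put $y_0=s$. Given $y_{i-1}<t$, write $w=w(y_{i-1})$. The *candidates* are the free arcs that contain the gap $y_{i-1}$ and have their tail at most $y_{i-1}-\lfloor w/5\rfloor$. Let $(u_i,y_i)$ be the candidate with the largest head.

The gap $y_{i-1}$ is not exhausted, so $w\ge1$. Among the $w$ alive arcs containing it:

- fewer than $w/48$ are not free;
- at most $w/5$ have their tail too far to the right;
- at most $w/4$ have their head at most $y_{i-1}+w/4$.

Hence a candidate exists, and
$$y_i-y_{i-1}>w(y_{i-1})/4.\tag{5}$$

Let $r$ be the first index with $y_r\ge t$, so $r=0$ for a backward request, and put $u_{r+1}=t$. For $j\in[r+1]$, the $j$-th link is $(y_{j-1},u_j)$. It is *inner* if $5\le j\le r-2$, and *outer* otherwise. For convenience, set $y_i=-\infty$ for $i<0$ and $y_i=+\infty$ for $i>r$.

> **Lemma 15.** For every integer $i$, each free arc with tail at most $y_{i-1}$ has head at most $y_{i+1}$.

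*Proof.* This is trivial unless $1\le i\le r-1$. In that case, (4) and (5) give $w(y_i)<5(y_i-y_{i-1})$, so $y_{i-1}\le y_i-\lfloor w(y_i)/5\rfloor$. A free arc with tail at most $y_{i-1}$ and head beyond $y_{i+1}$ would have been a candidate when $(u_{i+1},y_{i+1})$ was chosen. This contradicts the choice of the largest head. ∎

Applied to the arc $(u_j,y_j)$, the lemma gives $u_j>y_{j-3}$. For an inner link, the vertex interval $I_j=\{u_j,\dots,y_{j-1}\}$ therefore satisfies
$$I_j\subseteq(y_{j-3},y_{j-1}]\subseteq(y_2,y_{r-3}].\tag{6}$$

**Routing the inner links.**

> **Lemma 16.** The $j$-th link, if inner, has a path with at most four vertices, all in $I_j\setminus Z$.

*Proof.* Both terminals are ends of free arcs, so they lie outside $Z$. We may assume that they are distinct.

By the choice of $u_j$, we have $|I_j|>w(y_{j-1})/5$. By (4), every $\theta\in I_j$ then satisfies $w(\theta)<6|I_j|$. By (6), every such $\theta$ is a gap in the span of $(s,t)$, so it is not exhausted. Property 14 gives
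$$|Z\cap W(\theta)|\ \le\ 12a(\theta)\ <\ \frac{w(\theta)}{96}\ <\ \frac{10}{96}\,|W(\theta)| .$$

Cover $I_j$ from left to right by disjoint consecutive windows, each starting in $I_j$. Only the last window can extend beyond $I_j$, and it does so by at most $0.6|I_j|$ elements. Their total size is thus at most $1.6|I_j|$, and $|Z\cap I_j|\le|I_j|/6$. Lemma 8 gives the path. ∎

We fix such a path for each inner link, and call the vertices of these paths *new*. Paths of the same request may intersect each other.

**Updating.** We add the new vertices to $Z$ and the terminals of the outer links to $X$. We increase $a(\theta)$ by one on the span of $(s,t)$.

> **Lemma 17.** The update preserves Property 14.

*Proof.* Enlarging $X$ only removes alive arcs and shrinks windows. So it suffices to bound the effect of the new vertices, using the free arcs and the windows from before the update. We may assume that there is an inner link. By (6), all new vertices lie in $(y_2,y_{r-3}]$.

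For part 1, first let $\theta$ lie outside the span of $(s,t)$, and consider a free arc containing $\theta$. If $\theta<s$, its tail is less than $y_0$, so its head is at most $y_2$ by Lemma 15. If $\theta\ge t$, its head exceeds $y_{r-1}$, so its tail exceeds $y_{r-3}$. In neither case does the arc have a new end.

Now let $\theta$ lie in the span, say $y_{i-1}\le\theta<y_i$. By Lemma 15, every free arc containing $\theta$ has both ends in $(y_{i-3},y_{i+2}]$. By (6), this range meets at most six of the intervals $I_j$, so it contains at most $24$ new vertices. Each vertex is an end of at most one arc of $M$ containing $\theta$. Hence at most $24$ of these arcs get an end in $Z$, while $a(\theta)$ increases by one.

For part 2, we observe that a window $W(\theta)$ contains at most one of $y_0,\dots,y_r$. Indeed, if it contained $y_{i-1}$ and $y_i$, then (4) and (5) would give
$$\frac{w(\theta)}{10}\ \ge\ y_i-y_{i-1}\ >\ \frac{w(y_{i-1})}{4}\ \ge\ \frac{9\,w(\theta)}{40},$$
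which is impossible. So $W(\theta)$ lies strictly between $y_{i-1}$ and $y_{i+1}$ for some $i$. By (6), it meets at most three of the intervals $I_j$ and contains at most $12$ new vertices.

Suppose that it contains at least one new vertex. Then $\theta\le y_{r-3}<t$. Also $\theta\ge s$, since otherwise the window would contain both $y_0$ and $y_1$. Hence $a(\theta)$ increases by one. ∎

Suppose that all requests have been processed, and let $m$ be the number of accepted ones. We extract the disjoint paths and then the multicut.

> **Lemma 18.** In polynomial time, we can find pairwise vertex-disjoint paths for at least $m/2073$ of the accepted requests.

*Proof.* When a request is accepted, the terminals of its outer links lie outside $X$, and they are then added to $X$. So each vertex is a terminal of outer links of at most one request. Within that request, it occurs at most once among $y_0,\dots,y_r$, at most once among $u_1,\dots,u_r$, and at most once as $u_{r+1}$. It is therefore a terminal of at most three outer links. By Lemma 9, we can route all outer links so that each vertex is an inner vertex of at most $36$ of their paths.

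Every accepted request now has a walk, and each vertex of this walk lies on one of its links. By Lemma 16, the paths for inner links of different requests are disjoint. So each vertex lies on at most $1+1+36=38$ walks.

If two walks meet, then a common vertex lies on an outer link of one of them. The outer links of a request have at most $7\cdot4=28$ vertices in total. The intersection graph of the walks thus has at most $28\cdot37\,m=1036\,m$ edges. Repeatedly choosing a vertex of minimum degree and deleting it with its neighbors gives an independent set of size at least $m/2073$. ∎

> **Lemma 19.** In polynomial time, we can find a multicut of size at most $4650\,m$.

*Proof.* List the forward requests as $R_1,R_2,\dots$ in the order in which they were processed. Let $F$ index those rejected because of an exhausted gap, and for $i\in F$ let $\theta_i$ be such a gap. Take $F'$ from Lemma 11, and put $\Theta=\{\theta_i:i\in F'\}$.

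Let $S$ consist of the final set $X$ and all ends of the arcs in $M(\Theta)$. By Lemmas 10 and 11, $S$ separates every $R_i$ with $i\in F$. Every other request has a terminal in $X$. So $S$ is a multicut.

We have $|X|\le14m$. At most $2|X|$ arcs of $M$ have an end in $X$. These arcs and $X$ together contribute at most $42m$ vertices to $S$.

It remains to count the arcs of $M(\Theta)$ that are still alive. Those containing $\theta_i$ were alive when $R_i$ was rejected. Their number is therefore at most $1152$ times the number of accepted $R_j$ with $j<i$ and $\theta_i\in R_j$. By Lemma 11, each accepted request is counted for at most two indices $i\in F'$. So there are at most $2304\,m$ such arcs, with at most $4608\,m$ ends. Altogether, $|S|\le4650\,m$. ∎

*Proof of Theorem 2.* Every step above takes polynomial time. The theorem follows from Lemmas 18 and 19, since $4650\cdot2073<10^7$. ∎

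## 6 Future research

Theorem 4 leaves open the exact complexity of $(k,c)$-DDP on tournaments for $c\ge k/3$. Our reduction needs three saturated tracks, so it cannot enter this range. In particular, we do not know whether the problem is polynomial when $c>k/2$.

The constants in Theorems 1 and 2 are surely far from the truth. Is congestion two enough when every set $S$ separates at most $|S|$ requests? One may also ask for a common strengthening of the two theorems: if every set $S$ separates at most $c|S|$ requests, can the requests be split into $O(c)$ classes, each of which can be joined by disjoint paths?

Finally, it would be interesting to extend both theorems to the larger classes considered in [13]: $h$-semicomplete digraphs, unions of $h$ semicomplete digraphs, and digraphs of independence number at most $h$, with constants depending on $h$. Our proofs rely on a single order along which every backward move is cheap. The last two classes would need several such orders, with paths that alternate between them.
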